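\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\lel}{\mathfrak{l}}
\newcommand{\conv}{\mathrm{conv}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Vertices and faces of Horn polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact connected Lie group, we characterize the denominators of the vertices of Horn polytopes. For the classical groups of rank $n$ the largest one is $4^{n/5}$, up to a bounded factor. We also show that every rational polytope is a face of a Horn polytope.
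\end{abstract}

\maketitle

\section{Introduction}
The Horn polytope $\Delta(\la,\mu)$ consists of the spectra of sums of two Hermitian matrices with spectra $\la$ and $\mu$. It has an analogue for every compact connected Lie group $K$. For dominant weights $\la,\mu$, its rational points are the $\nu/N$ such that $V(\nu)$ occurs in $V(N\la)\otimes V(N\mu)$~\cite{GS,Mu,Br}. Hence finitely many $N$ suffice to recover the polytope, but this argument does not say how large they must be. The \emph{denominator} of a point $x$ is the least $N\ge1$ such that $Nx$ is a weight.

\begin{problem}\label{prob}
How large is the greatest denominator $D(K)$ of a vertex of $\Delta(\la,\mu)$, as $\la$ and $\mu$ run over the dominant weights of $K$? Which polytopes occur as faces?
\end{problem}

The inequalities defining $\Delta(\la,\mu)$ were found in~\cite{Kl,KT} for $U(n)$, and a minimal list for all types was obtained in~\cite{BK,Re}. The extremal rays of the cone of all triples $(\la,\mu,\nu)$ were described in~\cite{Be,BKi}. Vertices of $\Delta(\la,\mu)$ inside the Weyl chamber have the form $u\la+v\mu$ (see~\cite{GS,Sj}), so they are integral. Problem~\ref{prob} therefore concerns the vertices on the walls. For $U(n)$, Hadamard's inequality applied to Horn's inequalities gives $D\le n^{n/2}$. We know of no better upper bound, and of no exponential lower bound, in the literature.

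The closest earlier work concerns the polytopes that count a single multiplicity. Hive polytopes can have nonintegral vertices~\cite{Bu}, and the denominators of Gelfand--Tsetlin polytopes are unbounded~\cite{DM1}. Universality theorems of the kind proved below go back to De Loera and Onn~\cite{DO}, who treated transportation polytopes.

In this paper we answer both questions for all classical types.

\begin{theorem}\label{thm:main}
Let $K$ be one of $U(n)$, $Sp(n)$, $\mathrm{Spin}(2n+1)$, $\mathrm{Spin}(2n)$, with $n\ge2$. Put $\kappa=2$ for the spin groups and $\kappa=1$ otherwise. Then
\[
 4^{n/5-1}\le D(K)<\kappa\,4^{n/5+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:univ}
Every rational polytope is lattice equivalent to a face $\Delta(\la,\mu)\cap X$ of a Horn polytope of some $U(n)$. Here $\la,\mu$ are integral, and $X$ is defined by equations of the form $\nu_i=\nu_{i+1}$. The same face occurs, up to translation, for each classical group of rank $n$.
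\end{theorem}

Theorem~\ref{thm:main} is deduced from an exact description of the possible denominators, valid for every $K$ (Theorem~\ref{thm:vertices}). We do not evaluate that description for the exceptional groups. As consequences, we find the order of the degree $N$ needed to recover $\Delta(\la,\mu)$, and we show that it is NP-complete to decide whether a tensor product has a component on a prescribed face of the Weyl chamber.

Section~\ref{sec:def} fixes notation and collects the results that we quote. In Section~\ref{sec:real} we construct vertices and faces. The two theorems and their corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} works out examples in type $A$.

\section{Definitions and Horn polytopes}\label{sec:def}
Fix a maximal torus $T\subset K$ and an invariant inner product on $\mathrm{Lie}\,K$. We identify $V=\mathrm{Lie}\,T$ with its dual. Let $\Phi$ be the root system, $W$ the Weyl group, $P$ the character lattice of $T$, and $\mathcal C$ the closed dominant chamber. For $\la,\mu\in P\cap\mathcal C$ set
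\[
 \Delta(\la,\mu)=\{\nu\in\mathcal C\mid \nu\in K\cdot\la+K\cdot\mu\},
\]
where $K$ acts by the adjoint action. We use the following known results.
\begin{enumerate}
\item $\Delta(\la,\mu)$ is a rational convex polytope. Its rational points are the $\nu/N$ with $V(\nu)\subset V(N\la)\otimes V(N\mu)$~\cite{GS,Ki,Mu,Br}.
\item For $U(n)$, a point $\nu\in\Z^n$ lies in $\Delta(\la,\mu)$ if and only if $V(\nu)\subset V(\la)\otimes V(\mu)$~\cite{Kl,KT}.
\end{enumerate}
Every highest weight of $V(N\la)\otimes V(N\mu)$ is the sum of $N\mu$ and a weight of $V(N\la)$. So (1) gives the inclusion of Lidskii, Berezin and Gelfand,
\begin{equation}\label{eq:BG}
 \Delta(\la,\mu)\subset\mu+\conv(W\la).
\end{equation}
For $U(n)$ this says that for every $I\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:Lid}
 \sum_{i\in I}(\nu_i-\mu_i)\le\la_1+\dots+\la_{|I|},
\end{equation}
with equality when $|I|=n$.

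Two polytopes $Q\subset\R^d$ and $F\subset\R^n$ are \emph{lattice equivalent} if $Q$ is carried onto $F$ by an affine map which has integer coefficients and an affine left inverse with integer coefficients. Corresponding vertices then have equal denominators, and $|NQ\cap\Z^d|=|NF\cap\Z^n|$ for all $N\ge1$.

A \emph{flat} is an intersection of root hyperplanes, possibly $V$ itself. If $Y\subset V$ is spanned by roots, then $\Phi\cap Y$ is the root system of the Levi subgroup $L$ that centralizes $Y^\perp$. We write $\lel$ for its Lie algebra, $\lel'=[\lel,\lel]$, and $W_L$ for its Weyl group. Thus $V\cap\lel'=Y$.

\begin{definition}
Let $X$ be a flat and $Y$ a subspace spanned by roots. The pair $(X,Y)$ is \emph{admissible} if
\begin{enumerate}
\item $X\cap Y=0$, and
\item no irreducible component of $\Phi\cap Y$ is orthogonal to $X$.
\end{enumerate}
\end{definition}

Call $A,B\in\lel$ an \emph{irreducible pair} if no nonzero element of $\lel'$ commutes with both. The next lemma is the standard description of the differential of a moment map~\cite{GS}.

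\begin{lemma}\label{lem:open}
Let $A,B\in\lel$ be an irreducible pair. Suppose that $A',B',C'\in\lel$ are sufficiently close to $A,B,A+B$, and that $A'+B'-C'\in\lel'$. Then $C'\in L\cdot A'+L\cdot B'$.
\end{lemma}

\begin{proof}
Consider the map sending $(g,h)\in L\times L$ to the $\lel'$-component of $gA+hB$. Its differential at the identity is $(u,v)\mapsto[u,A]+[v,B]$. The orthogonal complement in $\lel'$ of the image is the common centralizer of $A$ and $B$, which is zero. The implicit function theorem, with $A',B'$ as parameters, lets us match the $\lel'$-components. The central components agree by hypothesis.
\end{proof}

\begin{lemma}\label{lem:irr}
Suppose that $\xi\in V$ has a nonzero component in each simple ideal of $\lel'$. Then there are arbitrarily small $A_0\in\lel'$ such that $A_0,\xi$ is an irreducible pair.
\end{lemma}

\begin{proof}
The orbit of a nonzero element spans a simple Lie algebra. Hence, for each simple root of $L$, the component of $g\xi$ in the corresponding real root plane is a nonzero real analytic function of $g\in L$. As $L$ is connected, some $g$ makes all these components nonzero. Let $R\in Y$ be regular in $\lel'$. An element of $\lel'$ commuting with $R$ lies in $Y$. If it also commutes with $g\xi$, it is killed by all simple roots of $L$, so it vanishes. Take for $A_0$ a small nonzero multiple of $g^{-1}R$.
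\end{proof}

\section{Realization of vertices and faces}\label{sec:real}

\subsection{Vertices in arbitrary type}
\begin{theorem}\label{thm:vertices}
An integer $q$ is the denominator of a vertex of some Horn polytope of $K$ if and only if it is the denominator of a point of $X\cap(P+Y)$ for some admissible pair $(X,Y)$.
\end{theorem}

\begin{proof}
Let $\nu=A+B$ be a vertex, with $A\in K\cdot\la$ and $B\in K\cdot\mu$. Let $S$ be a maximal torus of the common centralizer of $A$ and $B$, and let $L$ be the centralizer of $S$. Then $A,B\in\lel$. By maximality, an element of $\lel$ commuting with $A$ and $B$ lies in $\mathrm{Lie}\,S$, which is central in $\lel$. So the pair is irreducible. After conjugating we may assume that $T\subset L$ and still $A+B=\nu$.

Let $Y=V\cap\lel'$, and let $X$ be the smallest flat containing $\nu$. The elements $A$ and $B$ are $L$-conjugate to some $a\in W\la$ and $b\in W\mu$. Hence $\nu\in a+b+Y\subset P+Y$.

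If $0\ne\delta\in X\cap Y$, then $\nu\pm\ve\delta\in\mathcal C$ for small $\ve>0$. By Lemma~\ref{lem:open} both points lie in $\Delta(\la,\mu)$, which is impossible for a vertex. If $X$ is orthogonal to a component of $\Phi\cap Y$, then $A$ and $B$ have opposite components in the corresponding simple ideal. Some nonzero element of that ideal then commutes with both, which is again impossible. Thus $(X,Y)$ is admissible.

Conversely, let $(X,Y)$ be admissible and let $x=p+y\in X$, with $p\in P$ and $y\in Y$. Let $L$ be the Levi subgroup attached to $Y$.

\emph{Step 1: an irreducible pair.}
Choose $\xi\in X\cap P$ lying on no root hyperplane that does not contain $X$. Choose $\omega\in Y^\perp$ orthogonal to no root outside $Y$, and so small that $|(\alpha,\omega)|<|(\alpha,\xi)|$ for all roots $\alpha$ with $(\alpha,\xi)\neq0$. Put $\eta=\xi-\omega$. Applying an element of $W$ to all the data, we may assume $\eta\in\mathcal C$. Then $\xi\in\mathcal C$, so $\mathcal C\cap X$ is a face of $\mathcal C$ with $\xi$ in its relative interior.

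A root orthogonal to $\eta$ is orthogonal to $\omega$. Hence the stabilizer $W_\eta$ is contained in $W_L$, which is the stabilizer of $\omega$. Fix $\ve>0$ such that:
\begin{enumerate}
\item[(a)] every point of $V$ within $\ve$ of $\eta$ is $W_\eta$-conjugate to a point of $\mathcal C$;
\item[(b)] if $a'\in V$ is within $\ve$ of $\omega$, then $w\mapsto(\omega,wa')$ attains its maximum on $W$ exactly at $W_L$.
\end{enumerate}
By admissibility, Lemma~\ref{lem:irr} applies to $\xi$. Put $A=\omega+A_0$ and $B=\eta-A_0$. This is an irreducible pair with sum $\xi$. If $A_0$ is small enough, $A$ and $B$ are $L$-conjugate to points $a,b\in V$ within $\ve/2$ of $\omega$ and $\eta$, respectively. We have $a+b\in\xi+Y$.

\emph{Step 2: rounding.}
For a positive integer $t$ put $\nu_t=t\xi+x$. Choose $a_t\in P$ at bounded distance from $ta$, the bound being independent of $t$. The affine space $t\xi+p-a_t+Y$ contains a point of $P$ and passes at bounded distance from $tb$. Since $P\cap Y$ is a lattice of full rank in $Y$, it contains a point $b_t\in P$ at bounded distance from $tb$. Then $a_t+b_t-\nu_t\in Y$.

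As $t\to\infty$, the points $a_t/t$, $b_t/t$, $\nu_t/t$ tend to $a$, $b$, $\xi$. For large $t$, Lemma~\ref{lem:open} therefore gives $\nu_t\in L\cdot a_t+L\cdot b_t$, and also $\nu_t\in\mathcal C\cap X$. By (a), the dominant conjugate $\mu$ of $b_t$ lies in $W_Lb_t\subset b_t+Y$. Let $\la$ be the dominant conjugate of $a_t$. Then $\nu_t\in\Delta(\la,\mu)$.

\emph{Step 3: $\nu_t$ is a vertex.}
By \eqref{eq:BG} and (b), every $\nu\in\Delta(\la,\mu)$ satisfies $(\omega,\nu-\mu)\le(\omega,a_t)$. Equality implies $\nu-\mu\in\conv(W_La_t)\subset a_t+Y$. Hence
\[
 \Delta(\la,\mu)\cap X\cap\{\nu\mid(\omega,\nu-\mu)=(\omega,a_t)\}
\]
is a face that contains $\nu_t$ and lies in $\nu_t+(X\cap Y)=\{\nu_t\}$. So $\nu_t$ is a vertex. It has the same denominator as $x$, because $t\xi\in P$.
\end{proof}

\subsection{Faces in type $A$}\label{subsec:faces}
Let $H$ be an $m\times k$ matrix with entries $0$ and $1$, having no zero row or column. For $b\in\Z_{\ge0}^m$ put
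\[
 Q(H,b)=\{y\in\R_{\ge0}^k\mid Hy=b\}.
\]
We list the equations a second time, in reverse order: for $m<j\le 2m$, row $j$ of $(H,b)$ means row $2m+1-j$. Set
\[
 E_j=\{v\mid H_{jv}=1\},\qquad \beta=\max(1,b_1,\dots,b_m),\qquad\gamma=(2m+1)\beta.
\]
Let $n$ be twice the number of ones in $H$. Label the coordinates of $\R^n$ by the pairs $(v,j)$ with $1\le j\le 2m$ and $v\in E_j$. Order them by increasing $v$, and for equal $v$ by decreasing $j$. Define
\[
 \mu_{(v,j)}=j\beta-v\gamma,\qquad
 \la^j=(b_j-j\beta,-j\beta,\dots,-j\beta)\in\Z^{|E_j|},
\]
and let $\la$ be the concatenation of $\la^1,\dots,\la^{2m}$. Both $\la$ and $\mu$ are weakly decreasing. Let $X$ be the flat of vectors whose coordinate $(v,j)$ depends only on $v$. It is parametrized by the map $\psi:\R^k\to X$ given by $\psi(y)_{(v,j)}=y_v-v\gamma$.

\begin{prop}\label{prop:face}
We have $\Delta(\la,\mu)\cap X=\psi(Q(H,b))$.
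\end{prop}

\begin{proof}
Let $\nu=\psi(y)\in\Delta(\la,\mu)$, so that $(\nu-\mu)_{(v,j)}=y_v-j\beta$. Put
\[
 I_J=\{(v,j)\mid j\le J\},\qquad \sigma_J=\sum_{j\le J}\bigl((Hy)_j-b_j\bigr).
\]
Inequality \eqref{eq:Lid} for $I_J$ reads $\sigma_J\le0$, and $\sigma_{2m}=0$. By the reversed order of the rows, $\sigma_{2m-J}=\sigma_{2m}-\sigma_J=-\sigma_J$. Hence all $\sigma_J$ vanish, and $Hy=b$.

Given $v$, pick $j$ with $v\in E_j$. Subtract \eqref{eq:Lid} for $I_j\setminus\{(v,j)\}$ from the equality just proved for $I_j$. This shows that $y_v-j\beta$ is at least the last entry of $\la^j$. So $y_v\ge0$.

Conversely, let $y\in Q(H,b)$. Then $0\le y_v\le\beta$, so $\psi(y)$ is weakly decreasing. Fix $j$ and put $\mu^j=(j\beta-v\gamma)_{v\in E_j}$. For each $w\in E_j$, the vector $(-v\gamma)_{v\in E_j}+b_je_w$ is decreasing, and diagonal matrices show that it belongs to $\Delta(\la^j,\mu^j)$. The vector $(y_v-v\gamma)_{v\in E_j}$ is a convex combination of these, so it belongs to $\Delta(\la^j,\mu^j)$ too. Taking the direct sum over $j$ of the corresponding matrices gives $\psi(y)\in\Delta(\la,\mu)$.
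\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:univ}}\label{sec:proof}
For the classical groups we use the usual coordinates $V=\R^n$. Then $\Z^n\subset P\subset\kappa^{-1}\Z^n$.

\subsection{Denominators of sparse linear systems}
The following bound is due to Donald, Elwin, Hager and Salamon~\cite{DEHS}. We include a proof. The digraph of a square matrix $M$ has an arc $i\to j$ whenever $M_{ij}\ne0$.

\begin{lemma}\label{lem:per}
Let $M$ be a square integer matrix of size at least $2$, with nonzero diagonal entries and strongly connected digraph. Put $r_i=\sum_j|M_{ij}|$. Then $|\det M|\le1+\prod_i(r_i-1)$.
\end{lemma}

\begin{proof}
Form the multigraph with $|M_{ij}|$ arcs $i\to j$ for $i\ne j$, and $|M_{ii}|-1$ loops at $i$. Its outdegrees are $r_i-1$. The permanent of $(|M_{ij}|)$ counts the collections of vertex-disjoint cycles, including the empty one. Given a nonempty collection, choose at each remaining vertex an arc that decreases the distance to the collection. This selects one outgoing arc at every vertex, and the cycles of the selection are exactly the given ones. Hence there are at most $\prod_i(r_i-1)$ nonempty collections.
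\end{proof}

\begin{prop}\label{prop:sparse}
Let $M$ be an $r\times k$ integer matrix of rank $k$. Let $n_1,\dots,n_r$ be positive integers with sum at most $n$, such that
\begin{enumerate}
\item $\sum_v|M_{jv}|\le n_j$ for all $j$;
\item if row $j$ has only one nonzero entry, its absolute value is at most $\max(1,n_j-1)$.
\end{enumerate}
If $Mx\in\Z^r$, then $qx\in\Z^k$ for some positive integer $q<4^{n/5+1}$.
\end{prop}

\begin{proof}
Deleting and permuting rows, we may assume that $M$ is square and nonsingular, with nonzero diagonal entries. The strongly connected components of its digraph put $M$ in block triangular form. Call a diagonal block \emph{closed} if its rows have no nonzero entry outside the block. For a given block, let $d$ be the absolute value of its determinant, and let $e$ be the sum of the $n_j$ over its rows. We shall use that
\begin{equation}\label{eq:four}
 \max(1,s-1)\le4^{s/5}\qquad\text{for every integer }s\ge1.
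\end{equation}

A block of size one has $d\le\max(1,e-1)\le4^{e/5}$. This follows from (2) if it is closed, and from (1) if it is not.

In a block of larger size, the absolute row sums inside the block satisfy $2\le r_j\le n_j$. If the block is not closed, then $r_j<n_j$ for some $j$, and Lemma~\ref{lem:per} gives
\[
 d\le1+\prod_j(r_j-1)\le\prod_j(n_j-1)\le4^{e/5}.
\]
If it is closed, then $e\ge4$ and $d\le1+4^{e/5}$.

Let $\ell$ be the least common multiple of the $d$ over the closed blocks. The coordinates of $x$ belonging to closed blocks lie in $\ell^{-1}\Z$. The remaining coordinates solve a square system with right side in $\ell^{-1}\Z$. The determinant of this system is, up to sign, the product of the $d$ over the other blocks. So we may take $q$ to be $\ell$ times this product.

A block with $d>4^{e/5}$ is closed and has $d=\lfloor4^{e/5}\rfloor+1$. For each $e\ge4$, at most one such block needs to be counted in $\ell$. Therefore
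\[
 q\le4^{n/5}\prod_{e\ge4}\bigl(1+4^{-e/5}\bigr)
 \le4^{n/5}\exp\Bigl(\frac{4^{-4/5}}{1-4^{-1/5}}\Bigr)<4^{n/5+1},
\]
since the last fraction is less than $1.37<\log4$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}}
Let $(X,Y)$ be admissible and $x\in X\cap(P+Y)$. Both $X$ and $Y^\perp$ are flats of a classical root system. Hence they have bases
\[
 u_v=\sum_{i\in J_v}\pm e_i\quad(1\le v\le k),\qquad
 f_j=\sum_{i\in K_j}\pm e_i\quad(1\le j\le r),
\]
respectively, where the $J_v$ are disjoint and the $K_j$ are disjoint. Put $M_{jv}=(f_j,u_v)$ and $n_j=|K_j|$. Since $X\cap Y=0$, the matrix $M$ has rank $k$. Condition (1) of Proposition~\ref{prop:sparse} is clear.

Suppose that condition (2) fails in row $j$. Then $|M_{jv}|=n_j\ge2$ for some $v$, so $K_j\subset J_v$ and $u_v$ restricts to $\pm f_j$ on $K_j$. The roots in $Y$ supported on $K_j$ form a component of $\Phi\cap Y$ of type $A_{n_j-1}$, and this component is orthogonal to $X$. This contradicts admissibility.

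Write $x=\sum_vx_vu_v$. Since $x\in P+Y$, we have $(f_j,x)\in\kappa^{-1}\Z$ for all $j$. Proposition~\ref{prop:sparse}, applied to $(\kappa x_v)_v$, shows that the denominator of $x$ is less than $\kappa\,4^{n/5+1}$. Now apply Theorem~\ref{thm:vertices}.

\subsection{The lower bound in Theorem~\ref{thm:main}}
Put $s=\lfloor(n-1)/5\rfloor$. Partition $\{1,\dots,n\}$ into sets $K_1,\dots,K_s$ of size $5$ and $n-5s\ge1$ singletons. Form a second partition $J_0,\dots,J_s$ as follows. The singletons go into $J_0$. One element of $K_j$ goes into $J_{j-1}$, and the other four go into $J_j$.

Let $X$ consist of the vectors taking a constant value $x_v$ on each $J_v$. Let $Y$ consist of the vectors with sum zero on each part of the first partition. On $X\cap Y$ we have $x_0=0$ and $x_{j-1}+4x_j=0$, so $X\cap Y=0$. The components of $\Phi\cap Y$ are the systems of type $A_4$ on the sets $K_j$. None is orthogonal to $X$, so $(X,Y)$ is admissible in each classical type.

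Take $x_0=0$ and $x_j=(-1/4)^j$ for $1\le j\le s$. The sum of $x$ over each part of the first partition is an integer, so $x\in\Z^n+Y$. Since $x$ has a zero coordinate, $Nx\in P$ is equivalent to $Nx\in\Z^n$, also for the spin groups. Thus $x$ has denominator $4^s\ge4^{n/5-1}$. Theorem~\ref{thm:vertices} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:univ} for $U(n)$}
After an integral translation and the introduction of slack variables, a rational polytope takes the form
\[
 Q=\{z\in\R_{\ge0}^p\mid Bz=c\},
\]
with $B$ and $c$ integral. We may assume that $Q\neq\emptyset$ and that $B$ has no zero row. By Proposition~\ref{prop:face}, it is enough to prove the following.

\begin{lemma}\label{lem:01}
$Q$ is lattice equivalent to some $Q(H,b)$, where $H$ has at most $2p+3\sum_{j,v}|B_{jv}|$ ones.
\end{lemma}

\begin{proof}
Let $U$ be an integer bounding all coordinates on $Q$. Add variables $\bar z_v$ and equations $z_v+\bar z_v=U$. For each nonzero entry $B_{jv}$, add $|B_{jv}|$ new variables $w$. Each comes with the equation $w+\bar z_v=U$ if $B_{jv}>0$, and with the equation $w+z_v=U$ if $B_{jv}<0$.

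The $j$th equation of $Q$ now says that the sum of the new variables of row $j$ equals
\[
 c_j+U\sum_{v:\,B_{jv}<0}|B_{jv}|.
\]
All added variables are integral affine functions of $z$ that are nonnegative on $Q$. In particular the right sides are nonnegative. Projection to the coordinates $z$ is a left inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:univ} for types $B_n$, $C_n$, $D_n$}
Adding multiples of $(1,\dots,1)$ to $\la$ and $\mu$ translates the Horn polytope of $U(n)$. So we may assume $\la_n,\mu_n>0$. We claim that this polytope is the face of the Horn polytope of $K$ on which $\sum\nu_i=\sum\la_i+\sum\mu_i$. One inclusion follows from $\mathfrak u(n)\subset\mathrm{Lie}\,K$.

For the other, use the defining representation. It turns a solution into Hermitian matrices $A$, $B$, $A+B$ with eigenvalues $\pm\la_i$, $\pm\mu_i$, $\pm\nu_i$, and an additional $0$ in type $B_n$. Let $E$ be spanned by eigenvectors for the $n$ largest eigenvalues of $A+B$, and let $\pi$ be the orthogonal projection onto $E$. Ky Fan's maximum principle gives
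\[
 \sum_i\nu_i\le\sum_i|\nu_i|=\mathrm{tr}(\pi A)+\mathrm{tr}(\pi B)\le\sum_i\la_i+\sum_i\mu_i.
\]
If equality holds, then $E$ is the sum of the positive eigenspaces of $A$, and likewise of $B$. The restrictions of $A$, $B$, $A+B$ to $E$ then have spectra $\la,\mu,\nu$. \qed

\subsection{Consequences for $U(n)$}
\begin{corollary}
For all dominant $\la,\mu\in\Z^n$,
\[
 \Delta(\la,\mu)=\conv\{\nu/N\mid V(\nu)\subset V(N\la)\otimes V(N\mu),\ 1\le N<4^{n/5+1}\}.
\]
For some $\la,\mu$ this fails if $4^{n/5+1}$ is replaced by $4^{n/5-1}$.
\end{corollary}

\begin{proof}
By result (2) of Section~\ref{sec:def}, a vertex has the form $\nu/N$ with $V(\nu)\subset V(N\la)\otimes V(N\mu)$ exactly when its denominator divides $N$. Apply Theorem~\ref{thm:main}.
\end{proof}

If one asks for a single $N$ that works for all vertices, it can be doubly exponential in the rank.

\begin{corollary}
For every $s\ge1$ there is a Horn polytope of rank $O(s)$ with vertices of each of the denominators $1,2,\dots,2^s-1$.
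\end{corollary}

\begin{proof}
Consider nonnegative variables $t'$ and $t_i,y_i,y_i'$ for $0\le i<s$, subject to
\[
 t_0+t'=1,\qquad t_i=2t_{i-1}\ \ (i\ge1),\qquad y_i+y_i'=t_i,\qquad\sum_iy_i=1.
\]
Let $S\subset\{0,\dots,s-1\}$ be nonempty and $q=\sum_{i\in S}2^i$. The face on which $y_i'=0$ for $i\in S$ and $y_i=0$ for $i\notin S$ is a single point. It has $t_0=1/q$ and denominator $q$. The absolute values of the coefficients of the system add up to $O(s)$. Apply Lemma~\ref{lem:01} and Proposition~\ref{prop:face}.
\end{proof}

Whether a given $V(\nu)$ occurs in $V(\la)\otimes V(\mu)$ can be decided in polynomial time~\cite{DM2,MNS}. Prescribing only the walls on which $\nu$ lies makes the problem hard.

\begin{corollary}
The following problem is NP-complete, even for unary input. Given dominant $\la,\mu\in\Z^{6k}$, decide whether $V(\la)\otimes V(\mu)$ has a component $V(\nu)$ with $\nu_{6i+1}=\dots=\nu_{6i+6}$ for $0\le i<k$. Consequently, it is NP-hard to minimize a linear function over the highest weights of a tensor product.
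\end{corollary}

\begin{proof}
An integral hive~\cite{KT} is a certificate, so the problem is in NP. Take an instance of the NP-complete problem of exact cover by $3$-sets~\cite{GJ}, in which every element lies in one of the $k$ given sets. Let $H$ be its incidence matrix, and let $b=(1,\dots,1)$. The construction of Section~\ref{subsec:faces} gives $\la,\mu\in\Z^{6k}$ with polynomially bounded entries, and $X$ is the flat in the statement. By Proposition~\ref{prop:face} and result (2) of Section~\ref{sec:def}, the required components correspond to exact covers. For the last assertion, minimize $\sum_i(\nu_{6i+1}-\nu_{6i+6})$.
\end{proof}

\section{Examples in type $A$}\label{sec:ex}

\subsection{A vertex of denominator $m$ in rank $m+2$}
For $m\ge2$ let
\[
 \la=(m,m-1,\dots,1,0,0),\qquad\mu=(m,1,0,-1,\dots,1-m).
\]
Then $\nu=(m,m,\tfrac1m,\dots,\tfrac1m)$ is a vertex of $\Delta(\la,\mu)$.

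To see that $\nu$ lies in the polytope, split off the block $0+m=m$ of size one. In the remaining block, let $A$ have spectrum $(m,\dots,1,0)$. The sequence $(1,0,\dots,1-m)$ interlaces the spectrum of $\frac1m-A$ from above. So it is the spectrum of $B=\frac1m-A+R$ for some positive matrix $R$ of rank one~\cite{Fu}. Comparing traces shows that $A+B$ has spectrum $(m,\frac1m,\dots,\frac1m)$.

The point $\nu$ is determined by the trace, the walls $\nu_1=\nu_2$ and $\nu_3=\dots=\nu_{m+2}$, and equality in the valid inequality $\nu_1\ge\mu_1+\la_{m+2}$. The lower bound in Theorem~\ref{thm:main} chains together blocks with these multiplicities. The choice $m=4$ maximizes $m^{1/(m+1)}$.

\subsection{A face in rank $12$}
Apply Section~\ref{subsec:faces} to the system
\[
 y_1+y_2=y_2+y_3=y_1+y_3=1,
\]
and add $6$ to the entries of $\la$ and $19$ to those of $\mu$. This gives
\begin{align*}
 \la&=(6,5,5,4,4,3,3,2,2,1,1,0),\\
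 \mu&=(18,16,15,13,11,10,7,6,3,2,1,0).
\end{align*}
Write $a^4$ for four equal entries. The only point of $\Delta(\la,\mu)$ of the form $(a^4,b^4,c^4)$ has
\[
 (a,b,c)=\bigl(\tfrac{37}2,\tfrac{23}2,\tfrac92\bigr).
\]
Thus $V(N\la)\otimes V(N\mu)$ has a highest weight of this form exactly when $N$ is even.

\end{document}
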